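\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{contribution}{Contribution}
\newcommand{\term}{\mathsf{term}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Rats}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Certificates for Pushdown Markov Decision Processes: Every Left-c.e.\ Probability Is a Minimal Termination Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Certificates for Pushdown Markov Decision Processes}
\institute{}
\maketitle

\begin{abstract}
Pushdown Markov decision processes (pushdown MDPs) model recursive probabilistic programs over finite data that may also make nondeterministic choices. The termination probability that such a program guarantees is the minimum over all schedulers. We ask whether bounds on this number can be certified.
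First, we show that the minimal termination probabilities of pushdown MDPs are exactly the left-c.e.\ reals in $[0,1]$, the same numbers as for probabilistic Turing machines. Hence they cannot be approximated within any error below $1/2$, almost-sure termination under all schedulers is $\Pi^0_2$-complete, and for one fixed pushdown MDP no sound certificate system proves arbitrarily tight upper bounds.
Second, we show that these obstacles disappear if the worst-case expected runtime is finite. This property holds if and only if a finite inductive certificate exists, and it is $\Sigma^0_1$-complete. Whenever it holds, a rounded value iteration finds arbitrarily tight certificates.

\keywords{Pushdown Markov Decision Processes \and Probabilistic Recursive Programs \and Certificates \and Computability.}
\end{abstract}

\section{Introduction}

The answer of a model checker is easier to trust if it comes with a \emph{certificate} that a small independent program can validate. Winkler and Katoen~\cite{WK-tacas} introduced such certificates for probabilistic pushdown automata (pPDA)~\cite{EKM}, the standard model of recursive probabilistic programs over finite data. Their certificates are inductive upper bounds on the least fixpoint that describes the termination probabilities. In a sequel~\cite{WK-lics} they proved that finite expected runtime can always be certified, and they left the certification of models with \emph{nondeterminism} as future work.

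Nondeterminism appears as soon as a program reads input or is obtained by abstraction. Adding it to pPDA gives \emph{pushdown MDPs}, also known as multi-exit recursive MDPs~\cite{EY}. A guarantee about such a program has to hold however the choices are resolved. The basic quantity is therefore the \emph{minimal} termination probability over all schedulers. Up to complementation, it is also the best probability with which a controller can keep a recursive system safe forever.

Etessami and Yannakakis~\cite{EY} proved that exact termination questions for pushdown MDPs are undecidable, and that the \emph{maximal} termination probability cannot even be approximated. In their reduction, the scheduler pushes a word of its choice, and a probabilistic automaton reads this word while it is popped. The argument does not carry over to approximating the minimum. A minimizing scheduler would simply push forever, and if a coin forces it to stop, then long words hardly affect the value. In fact, lower bounds on the minimum can be enumerated. A hardness proof must therefore make the value small precisely when some machine runs \emph{forever}, so that the scheduler needs an infinite witness. To our knowledge, it was not known whether the minimum can be approximated.

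\begin{figure}[t]
\begin{verbatim}
  void walk() {
    while (true) {
      r = trial();               // contains all nondeterminism
      if (r == lose) exit;       // the whole program terminates
      if (r == win || flip(1/2)) walk(); else return;
    }
  }
\end{verbatim}
\caption{The shape of our programs. In \texttt{trial()}, the scheduler submits a word $w$, which wins with a tiny probability $s(w)$ and loses with a tiny probability $b(w)$. Otherwise the recursion depth performs a fair random walk. Whether the scheduler can avoid termination is governed by the ratios $b(w)/s(w)^2$.}
\label{fig:walk}
\end{figure}

We answer this question with programs of the form shown in Figure~\ref{fig:walk}. A fair random walk returns to zero almost surely, but a drift of order $1/h$ at height $h$ is enough to escape. So the exponentially small effects of ever longer words can decide the fate of the whole run.

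\paragraph{Contributions.}
A real number is \emph{left-c.e.} if it is the limit of a computable non-decreasing sequence of rationals.

\begin{contribution}
\emph{We determine which numbers are minimal termination probabilities of pushdown MDPs: exactly the left-c.e.\ reals in $[0,1]$ (Theorem~\ref{thm:main}). The construction is effective. It turns any probabilistic Turing machine with positive halting probability into a pushdown MDP with the same value. It follows that the value cannot be approximated, that almost-sure termination under all schedulers is $\Pi^0_2$-complete, and that no sound system of certificates for upper bounds is complete, even up to an error (Corollary~\ref{cor:main}).}
\end{contribution}

\begin{contribution}
\emph{We extend the certificates of~\cite{WK-tacas,WK-lics} to pushdown MDPs. They exist if and only if the worst-case expected runtime is finite. In this case they can be made arbitrarily tight, and they are found by value iteration with upward rounding (Theorem~\ref{thm:cert}). Their size has no computable bound (Proposition~\ref{prop:past}).}
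\end{contribution}

\paragraph{Related Work.}
Optimal termination probabilities can be approximated for stateless pushdown MDPs~\cite{ESY} and for one-counter MDPs~\cite{BBEK}. For general pushdown MDPs, approximation is easy once a bound on the expected runtime is \emph{promised}, and such a promise is used for learning in~\cite{Hahn}. Our certificates prove the bound instead. For Turing-complete probabilistic programs, almost-sure termination is $\Pi^0_2$-complete and finite expected runtime is $\Sigma^0_2$-complete~\cite{KKM}. We show that pushdown MDPs are just as hard for the first property and strictly easier for the second.

Our construction uses several known ideas. Pushing a word and reading it with a probabilistic automaton is from~\cite{EY}. Checking repeated counter-machine computations through the inequality $x^2+y^2\ge 2xy$ goes back to Freivalds~\cite{Freivalds} and Condon and Lipton~\cite{CL}. Infinitely many rounds with summable failure probabilities are familiar from probabilistic B\"uchi automata~\cite{BGB,CSV}, and ratios of weighted automata are studied in~\cite{bigO}. The analysis of walks with drift of order $1/h$ by Lyapunov functions is due to Lamperti~\cite{Lamperti}. The new ingredients are the use of such a walk to expose the ratio $b/s^2$, and a feedback construction that fixes the value exactly.

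\paragraph{Paper Outline.}
Section~\ref{sec:prelims} defines the model. Section~\ref{sec:main} characterizes the minimal termination probabilities. Section~\ref{sec:cert} presents the certificates, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} contains the proofs not given in the main text.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Pushdown MDPs.}
As usual, we write tuples without parentheses. Vectors are compared component-wise, and $|d|$ is the sum of the entries of a vector $d\ge 0$.

\begin{definition}[Pushdown MDP]
A \emph{pushdown MDP} is a triple $\Delta=(Q,\Gamma,P)$, where $Q$ is a finite set of states, $\Gamma$ is a finite stack alphabet, and $P$ assigns to each \emph{head} $qZ\in Q\times\Gamma$ a finite non-empty set $P(qZ)$ of rational probability distributions on $Q\times\Gamma^{\le2}$.
\end{definition}

In a configuration $qZ\gamma$, a \emph{scheduler} picks some $\pi\in P(qZ)$ as a function of the run so far. The next configuration is $r\gamma'\gamma$ with probability $\pi(r\gamma')$. Our schedulers are deterministic; randomization would not change any of the optimal values below. A pPDA is a pushdown MDP in which every $P(qZ)$ is a singleton.

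Let $T\in\Nats\cup\{\infty\}$ be the first time at which the stack is empty. For an initial configuration $c$, define
\[
 \term(c)=\inf_{\sigma}\Prob^\sigma_c(T<\infty),
 \qquad
 \term_n(c)=\min_{\sigma}\Prob^\sigma_c(T\le n),
\]
where $\sigma$ ranges over all schedulers. We call $c$ \emph{almost-surely terminating} (AST) if $\term(c)=1$. The following fact is standard.

\begin{lemma}
\label{lem:lce}
The numbers $\term_n(c)$ are rational and computable, and they increase to $\term(c)$. The infimum defining $\term(c)$ is attained.
\end{lemma}

Thus $\term(c)$ is left-c.e., and every strict lower bound on it has a finite proof. The question is about upper bounds.

\medskip
\noindent\fbox{\parbox{0.965\textwidth}{\textbf{Problem.} Given a pushdown MDP, a configuration $c$ and $\eps>0$, find a rational $u\le\term(c)+\eps$ together with a checkable proof of $\term(c)\le u$.}}
\medskip

\paragraph{Weighted Automata.}
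A \emph{weighted automaton} is a finite automaton with rational initial, transition and final weights. These are non-negative unless stated otherwise. It maps a word to the sum, over all paths labeled by that word, of the product of the weights. The resulting functions are closed under reversal and under restriction to regular languages. If the empty word has value $0$, the automaton can be put in \emph{normal form}: it has one initial state without incoming transitions and one other, final state, both of weight $1$.

\paragraph{Register Machines.}
A \emph{register machine} $\M$ has finitely many states, $d$ registers, and finitely many rules. A rule $\rho$ consists of a source state, a guard that specifies which registers are zero, an affine update $F_\rho\colon\Ints^d\to\Ints^d$ with integer coefficients, and a target state. Exactly one rule applies in each configuration. The machine starts with all registers zero and runs forever. We only consider machines whose register vectors $x^{(0)},x^{(1)},\dots$ stay in $\Nats^d$. The \emph{size at time $j$} is
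\[
 m_j=1+|x^{(j)}| .
\]
Counter machines are a special case, so register machines can simulate arbitrary programs~\cite{Minsky}. We also use Kleene's recursion theorem~\cite{Rogers}, which lets a program use its own index and yields this index effectively.

\section{Minimal Termination Probabilities}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Given a program that lists rationals $0<\alpha_0\le\alpha_1\le\dots\le1$, one can compute a pushdown MDP and a head $qZ$ with
\[
 \term(qZ)=\lim_{t\to\infty}\alpha_t .
\]
Hence the minimal termination probabilities of pushdown MDPs are exactly the left-c.e.\ reals in $[0,1]$.
\end{theorem}

The second sentence follows from the first, Lemma~\ref{lem:lce}, and a trivial example with value $0$. The assumption $\alpha_0>0$ cannot be dropped from the effective statement. Indeed, by Lemma~\ref{lem:lce}, $\term(qZ)=0$ means that the scheduler wins a pushdown safety game, and this is decidable~\cite{Walukiewicz}.

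By a \emph{certificate system} for upper bounds we mean any algorithm that takes $\Delta$, $qZ$, a rational $u$ and a string, and accepts only if $\term(qZ)\le u$.

\begin{corollary}
\label{cor:main}
\begin{enumerate}
\item For every rational $0<\eps<1$, it is undecidable whether $\term(qZ)=\eps$ or $\term(qZ)=1$, given that one of the two holds. So no algorithm approximates $\term(qZ)$ within a fixed error below $1/2$.
\item AST for pushdown MDPs is $\Pi^0_2$-complete. So neither AST nor its negation has a sound and complete system of finite certificates.
\item There are a fixed $\Delta$ and $qZ$ such that every certificate system fails, for some $\eps>0$, to prove any bound below $\term(qZ)+\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\alpha_t=1$ if a given Turing machine halts within $t$ steps, and $\alpha_t=\eps$ otherwise.
(2) Membership follows from Lemma~\ref{lem:lce}. For hardness, let $\alpha_t=1-2^{-1-n_t}$, where $n_t$ elements of a given c.e.\ set have appeared after $t$ steps. The limit is $1$ iff the set is infinite, which is a $\Pi^0_2$-complete property~\cite{Rogers}.
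(3) Realize a left-c.e.\ real that is not computable, such as Chaitin's $\Omega$~\cite{Chaitin}. The certified bounds can be enumerated. If their infimum were $\Omega$, then $\Omega$ would be computable.\qed
\end{proof}

We prove Theorem~\ref{thm:main} in three steps. We first score alleged computations of a register machine by two weighted automata. We then build a pushdown MDP whose value depends on the numbers $m_j/4^j$. Finally, we choose a machine that observes this value and corrects it.

\subsection{Scoring Computations}

Fix a register machine $\M$ with register vector $x$. Its \emph{restarting version} has two more registers $\st{len}$ and $\st{left}$, both initially $1$. If $\st{left}>0$, it executes one step of $\M$ and decrements $\st{left}$. If $\st{left}=0$, it applies a \emph{restart rule}, which returns to the initial state and sets
\[
 (x,\st{len},\st{left}):=(0,\ \st{len}+1,\ \st{len}+1).
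\]
Its run is thus a sequence of \emph{passes}, and pass $i$ visits $x^{(0)},\dots,x^{(i)}$.

A \emph{block} is a word $\rho\,a_1^{z_1}\cdots a_{d+2}^{z_{d+2}}$, where $\rho$ is a rule of the restarting version and $z\in\Nats^{d+2}$ satisfies its guard. A word is \emph{well-formed} if it is a non-empty sequence of blocks followed by any number of padding letters, and
\begin{itemize}
\item the first block describes the initial configuration,
\item the target state of each rule is the source state of the next, and
\item the last rule is a restart rule.
\end{itemize}
The well-formed words are a regular language over a finite alphabet $\Sigma$. They need not respect the register updates. The \emph{defect} of two consecutive blocks with data $(\rho,z)$ and $(\rho',z')$ is the integer vector $z'-F_\rho(z)$.

For a well-formed word $w$ with $k$ restart rules, let
\[
 S(w)=2^{k},\qquad B(w)=\prod_{e}\frac{32^{e}+32^{-e}}{2},
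\]
where $e$ ranges over all entries of all defects of $w$. For all other words let $S(w)=B(w)=0$. So $S$ rewards passes and $B$ punishes defects. The first $k$ passes of the true run are encoded by a word of length
\begin{equation}
\label{eq:ell}
 \ell_k=\sum_{i=1}^{k}\sum_{j=0}^{i}(m_j+2i-j).
\end{equation}

\begin{lemma}[Scores]
\label{lem:score}
Weighted automata for $S$ and $B$ can be computed from $\M$. Moreover:
\begin{enumerate}
\item For all $k\ge1$ and $n\ge\ell_k$, some word $w$ of length $n$ has $S(w)=2^k$ and $B(w)=1$.
\item For all $j\ge1$, every word $w$ with $|w|<m_j$ satisfies $B(w)\ge4^{1-j}S(w)^2$.
\end{enumerate}
\end{lemma}

In words, $B/S^2$ can be pushed down to $4^{-j}$, but only by words that are long enough to contain the $j$th configuration of $\M$. The restarts ensure that a single defect cannot buy more than two passes.

\subsection{A Random Walk That Amplifies the Scores}
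\label{sec:walk}

Take automata in normal form for the reversals of $S$ and $B$, with final states $\st{win}$ and $\st{lose}$. Merge their initial states into one state $\st{init}$. Let $\lambda=2^{-R}$ for an integer $R\ge1$. Multiply the transition weights of the first automaton by $2\lambda$ and those of the second by $2\lambda^2$. Choose $R$ so large that, for each state and letter, the outgoing weights sum to at most $1$. Send the missing probability to a new absorbing state $\st{sink}$. We call the resulting probabilistic automaton the \emph{reader}.

The pushdown MDP $\Delta_\M$ has stack alphabet $\Sigma\cup\{Z\}$. Its states are those of the reader and a state $\st{write}$. Its transitions are as follows.
\begin{itemize}
\item In state $\st{write}$, the scheduler either \emph{submits} or picks a letter $a\in\Sigma$. Submitting changes the state to $\st{init}$. Picking $a$ pushes it with probability $1/2$, and otherwise changes the state to $\st{sink}$.
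\item In a reader state with a letter of $\Sigma$ on top, this letter is popped and fed to the reader.
\item With $Z$ on top, $\st{win}$ pushes another $Z$ and moves to $\st{write}$, while $\st{lose}$ pops $Z$ and stays in $\st{lose}$. Every other reader state moves to $\st{write}$ and either pushes or pops one $Z$, with probability $1/2$ each.
\end{itemize}

A \emph{round at height $h$} starts in the configuration $\st{write}\,Z^h$. We write $\term(h)$ for the value of this configuration. Within a round, the scheduler learns nothing until it is interrupted or submits. Its behavior is therefore described by the word $w$ that it intends to write. This word reaches the reader with probability $2^{-|w|}$. So the round is won and lost with probabilities
\[
 s(w)=\lambda^{|w|}S(w)\qquad\text{and}\qquad b(w)=\lambda^{2|w|}B(w).
\]
For empty or infinite $w$ we have $s=b=0$. By construction,
\begin{equation}
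\label{eq:sb}
 s(w)\le2^{-|w|}\qquad\text{and}\qquad s(w)+b(w)\le\tfrac12 .
\end{equation}
A win increases the height by one, and a loss empties the stack. Otherwise the height changes by $\pm1$ with equal probability.

The duration of a round has a geometric tail, and each round decreases the height with probability at least $1/4$. Both facts hold uniformly over all schedulers and histories. Consequently:
\begin{itemize}
\item[($*$)] For every initial height and every $H$, the probability that within $n$ steps the run neither terminates nor starts a round at height at least $H$ tends to $0$ as $n\to\infty$, uniformly over all schedulers.
\end{itemize}

The next two lemmas are the core of the argument. Intuitively, the scheduler needs $s\approx1/h$ to escape. It then spends about $h^2$ rounds at heights between $h$ and $2h$, and risks about $bh^2\approx B/S^2$ there. The words it can afford have length about $\log h$. By Lemma~\ref{lem:score}, it must therefore accept a risk of about $4^{-j}$ during each of about $m_j$ doublings of the height.

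\begin{lemma}[Large configurations force termination]
\label{lem:lower}
If $\limsup_j m_j4^{-j}>0$, then $\term(h)=1$ for all $h$.
\end{lemma}

\begin{lemma}[Small configurations allow escape]
\label{lem:upper}
Let $K=2^{R+10}R$. From $R$, an integer $\beta\ge1$ and a rational $\delta>0$, one can compute an integer $\hat H(R,\beta,\delta)\ge1$ with the following property. Suppose that $m_j\le\beta2^j+y_j$ for all $j$, where $y_j\ge0$ and $\sum_j y_j4^{-j}\le\kappa<\infty$. Then
\[
 \term(h)\le\delta+K\kappa\qquad\text{for all }h\ge\hat H(R,\beta,\delta).
\]
\end{lemma}

Lemma~\ref{lem:lower} is proved with the supermartingale $h^{\theta}$ for $\theta=4^{-j}$. Lemma~\ref{lem:upper} is proved with an explicit inductive upper bound on the infinitely many heights.

\begin{example}
Let $\M$ have one register, which is updated by $x:=2x+1$ in every step. Then $m_j=2^j$, and Lemma~\ref{lem:upper} gives $\term(h)\to0$ as $h\to\infty$. With the update $x:=4x+1$ we get $m_j4^{-j}\to1/3$, and by Lemma~\ref{lem:lower} every scheduler terminates almost surely from every height. \hfill$\triangle$
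\end{example}

\subsection{Steering the Value}
\label{sec:steer}

We now let the machine raise the value on demand. For a program $e$ that outputs a finite or infinite sequence of natural numbers, we construct a register machine $\M_e$. It simulates $e$ on $d$ counters, each of which changes by at most one per step, and it idles if $e$ stops. It has three more registers: a clock that holds the current time, and registers $y$ and $r$.

Suppose that at time $j$ the simulation presents an output $a$ in one of its counters. Then $a\le j$. The machine suspends the simulation and performs an \emph{$a$-burst}:
\begin{enumerate}
\item In one step, it sets $(y,r):=(1,\,2j-a)$.
\item While $r>0$, it sets $(y,r):=(8y,\,r-1)$, using one step each time.
\item It sets $y:=0$ and resumes the simulation.
\end{enumerate}
Let $y^{(i)}$ be the value of $y$ at time $i$. During the burst, $y^{(i)}4^{-i}$ doubles in each step. It peaks at time $3j+1-a$ with value $8^{2j-a}/4^{3j+1-a}$. Taking the maximum and the sum over the times $i$ of one $a$-burst, we get
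\begin{equation}
\label{eq:burst}
 \max_i\,y^{(i)}4^{-i}=2^{-a-2},\qquad \sum_i y^{(i)}4^{-i}\le2^{-a}.
\end{equation}
The other registers are small. With $\beta_0=d+3$, we have $m_i\le\beta_02^i+y^{(i)}$ for all~$i$.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\alpha=\lim_t\alpha_t$. By the recursion theorem, we can compute a program $e$ that behaves as follows. It first constructs $\M_e$ and $\Delta=\Delta_{\M_e}$, with the constants $R$, $K$ and $\beta_0$. It sets $h_0=\hat H(R,\beta_0,\alpha_0)$. Then, for $t=0,1,2,\dots$, it executes the following stage with $\delta=2^{-t}$.
\begin{enumerate}
\item Simulate $\M_e$ until the bursts for all outputs of earlier stages are over. Let $\beta$ be $\beta_0$ plus the largest value of $y$ seen. Let $H=\hat H(R,\beta,\delta)$.
\item Find $n\ge t$ such that the probability in ($*$), for initial height $h_0$ and this $H$, is at most $\delta$ under all schedulers.
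\item Let $g=\alpha_t-\term_n(h_0)-2\delta$. If $g>0$, output the least $a\in\Nats$ with $K2^{-a}\le g$.
\end{enumerate}
Every stage terminates. Step~1 only replays a part of the computation of $e$ that has already happened. In Step~2, the maximal probability for a given $n$ is a computable rational, and it tends to $0$.

We claim that $v=\term(h_0)$ equals $\alpha$.

\smallskip\noindent\emph{Proof of $v\ge\alpha$.}
Suppose that $v<\alpha$. Since $\term_n(h_0)\le v$, we have $g\ge(\alpha-v)/2$ in all late stages. So there are infinitely many bursts, and their parameters $a$ are bounded. By~\eqref{eq:burst}, $\limsup_j m_j4^{-j}>0$. Lemma~\ref{lem:lower} gives $v=1\ge\alpha$, a contradiction.

\smallskip\noindent\emph{Proof of $v\le\alpha$.}
If there is no output, then Lemma~\ref{lem:upper} with $\kappa=0$ gives $v\le\alpha_0$. If there are infinitely many outputs, then $\term_n(h_0)<\alpha$ for arbitrarily large $n$, and $v\le\alpha$ by Lemma~\ref{lem:lce}.

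Otherwise, consider the stage $t$ of the last output $a$, with its values $\beta,\delta,H,n$. The earlier bursts are absorbed in $\beta$. By~\eqref{eq:burst}, Lemma~\ref{lem:upper} thus applies with $\kappa=2^{-a}$, and
\[
 \term(h)\le\delta+K2^{-a}\qquad\text{for all }h\ge H.
\]
Follow a scheduler that attains $\term_n(h_0)$, and switch to an optimal scheduler as soon as a round starts at height at least $H$. A terminating run falls into one of three cases: it terminates within $n$ steps without a switch, it neither terminates nor switches within $n$ steps, or it terminates after a switch. Hence
\[
 v\ \le\ \term_n(h_0)+\delta+(\delta+K2^{-a})\ \le\ \alpha_t\ \le\ \alpha .
\]

Finally, add states that lead deterministically from a new head $qZ$ to the configuration $\st{write}\,Z^{h_0}$. Then $\term(qZ)=\alpha$.\qed
\end{proof}

\section{Certificates under Finite Expected Runtime}
\label{sec:cert}

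The construction above rests on a fair random walk, whose expected runtime is infinite. We now show that infinite expected runtime is necessary. Extending~\cite{WK-lics}, we call $\Delta$ \emph{positively almost-surely terminating} (PAST) if
\[
 C_\Delta=\max_{qZ}\,\sup_\sigma\,\Exp^\sigma_{qZ}[T]<\infty .
\]
For such systems, the quantities of interest are the probabilities of terminating in given states. These express, for instance, output distributions and the probability of reaching an error. The \emph{outcome} of a scheduler from a head $qZ$ is the pair $(d,\tau)$, where $d(r)$ is the probability of emptying the stack in state $r$, and $\tau=\Exp[T]$.

Different schedulers have incomparable outcomes, so we bound them by \emph{sets} of vectors. Let $U$ assign to each head $qZ$ a set $U_{qZ}$ of non-negative pairs $(d,\tau)$. Sequential composition is described by
\[
 (d,\tau)\triangleright(d_t,\tau_t)_{t\in Q}
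 =\Big(\sum_t d(t)\,d_t,\ \ \tau+\sum_t d(t)\,\tau_t\Big).
\]
We extend $U$ to stacks of height $0$ and $2$. For the empty stack, $U_{r}=\{(\mathbf 1_r,0)\}$, where $\mathbf 1_r$ is a unit vector. The set $U_{rYX}$ consists of all $u\triangleright(u_t)_t$ with $u\in U_{rY}$ and $u_t\in U_{tX}$. One step of $\Delta$ is described by
\[
 F(U)_{qZ}=\Big\{(0,1)+\sum_{r\gamma}\pi(r\gamma)\,u_{r\gamma}\ \Big|\ \pi\in P(qZ),\ u_{r\gamma}\in U_{r\gamma}\Big\}.
\]

\begin{definition}[Inductive certificate]
An \emph{inductive certificate} for $\Delta$ is a family $U$ of finite non-empty sets $U_{qZ}\subseteq\Rats_{\ge0}^Q\times\Rats_{\ge0}$ such that each element of $F(U)_{qZ}$ is below some element of $U_{qZ}$.
\end{definition}

Checking this amounts to finitely many comparisons of rational vectors. For a pPDA and singleton sets, the conditions on $d$ are those of the basic certificates in~\cite{WK-tacas}, and the conditions on $\tau$ are the runtime inequalities of~\cite{WK-lics}.

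To search for a certificate, fix an integer $M\ge1$. \emph{Rounded value iteration} starts with $U_{qZ}=\{(0,0)\}$. It repeatedly adds to $U$ all elements of $F(U)$, with each entry rounded up to a multiple of $1/M$. If no new element appears, it stops, and $U$ is an inductive certificate.

For $A\subseteq Q$, let $p^{\max}_{qZ}(A)$ and $p^{\min}_{qZ}(A)$ be the supremum and infimum of $\sum_{r\in A}d(r)$ over all outcomes from $qZ$. Let $U_{qZ}(A)$ be the maximum of the same sum over $U_{qZ}$.

\begin{theorem}
\label{thm:cert}
A pushdown MDP $\Delta$ has an inductive certificate iff it is PAST. More precisely:
\begin{itemize}
\item (Soundness) If $U$ is an inductive certificate, then every outcome from $qZ$ is below a convex combination of $U_{qZ}$. In particular, $\Delta$ is PAST, and
\[
 1-U_{qZ}(Q\setminus A)\ \le\ p^{\min}_{qZ}(A)\ \le\ p^{\max}_{qZ}(A)\ \le\ U_{qZ}(A).
\]
\item (Completeness) If $\Delta$ is PAST, $0<\eps\le1$ and $M\ge8|Q|C_\Delta^2/\eps$, then rounded value iteration stops. Its result makes the two outer inequalities above tight up to $\eps$, for all $qZ$ and $A$.
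\end{itemize}
\end{theorem}

The completeness proof allows each vector an error proportional to its own expected runtime. Every step of $\Delta$ then frees one unit of error, which pays for the rounding. The runtime thus plays the role that the Perron--Frobenius direction has in~\cite{WK-tacas}.

There is no need to know $C_\Delta$ in advance. Running the iteration for all $M$ in parallel finds a certificate whenever $\Delta$ is PAST. This certificate bounds $C_\Delta$, and a second run achieves any desired precision.

\begin{example}
Let $Q=\{q,r\}$ and $\Gamma=\{Z\}$. The head $rZ$ pops and stays in $r$. The head $qZ$ has two choices. The first, taken from the running example of~\cite{WK-tacas}, moves to $qZZ$ with probability $1/4$, pops to $q$ with probability $1/2$, and pops to $r$ with probability $1/4$. The second pops to $r$ surely. Writing elements as $(d(q),d(r),\tau)$, let
\[
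 U_{qZ}=\{(\tfrac35,1,\tfrac52)\},\qquad U_{rZ}=\{(0,1,1)\}.
\]
Then $F(U)_{qZ}=\{(\frac{59}{100},\frac{13}{20},\frac94),(0,1,1)\}$ and $F(U)_{rZ}=U_{rZ}$. So $U$ certifies that, from $qZ$, every scheduler terminates in expected time at most $5/2$, and ends in $r$ with probability at least $2/5$. \hfill$\triangle$
\end{example}

Theorem~\ref{thm:cert} shows that PAST is semi-decidable. This is the best one can get.

\begin{proposition}
\label{prop:past}
PAST for pushdown MDPs is $\Sigma^0_1$-complete. Hence the size of a smallest inductive certificate has no computable bound.
\end{proposition}

\section{Conclusion and Future Work}
\label{sec:concl}

One stack, finite data and nondeterministic choice suffice to produce every termination probability that a Turing-complete probabilistic program can have. Upper bounds can therefore not be certified in general. Under finite expected runtime, inductive certificates are sound and complete.

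We have not implemented the iteration of Section~\ref{sec:cert}. It can generate exponentially many vectors in $|Q|$, so a practical version would have to prune them. We have also not minimized the number of states in Section~\ref{sec:main}. With one state the value can be approximated in polynomial time~\cite{ESY}, and it would be interesting to know the least number of states for which it can be non-computable.

\appendix

\section{Full Proofs}
\label{app}

\subsection{Proof of Lemma~\ref{lem:lce}}

If the stack of $c$ is non-empty, then $\term_{n+1}(c)$ is the minimum, over finitely many choices, of a finite rational average of values $\term_n(c')$. So these numbers are computable rationals. They are non-decreasing in $n$ and at most $\term(c)$. Their limit $x$ satisfies the same recurrence, because minima of finitely many finite sums commute with limits.

Let $\sigma$ always pick a choice that attains the minimum for $x$. In the Markov chain induced by $\sigma$, the function $x$ is a non-negative solution of the equations for the termination probabilities. These probabilities are the least such solution. Hence $\Prob^\sigma_c(T<\infty)\le x(c)\le\term(c)$.\qed

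\subsection{Proof of Lemma~\ref{lem:score}}

The automaton for $S$ checks well-formedness and gives weight $2$ to each restart rule.

For $B$, expand the product as an average over all ways of choosing a sign for each entry of each defect. When the automaton enters a block, it guesses whether this block is the last one, and verifies the guess later. If the block is not the last, it guesses the $d+2$ signs for the defect between this block and the next, with weight $2^{-(d+2)}$. It remembers the rule and the signs until the end of the next block. The signed sum of the entries of this defect is an affine function, with integer coefficients, of the letter counts in the two blocks. So $32$ raised to this sum is a product of rational weights attached to single letters. Summing over all guesses gives $B(w)$.

For (1), encode the first $k$ passes of the true run and pad the word to length~$n$. All defects are zero.

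For (2), suppose that $B(w)<4^{1-j}S(w)^2$. Then $w$ is well-formed. Let it have $k$ restart rules, and let $E$ be the sum of the absolute values of all entries of its defects. For integers $e$ we have $(32^e+32^{-e})/2\ge16^{|e|}$. Hence $16^E<4^{1-j+k}$, that is,
\[
 k-2E\ge j .
\]
Cut the sequence of blocks after each restart block into $k$ segments. Charge each defect to the segment that contains its second block. At most $E$ segments are charged with a non-zero defect. Since $k>E$, some segment with number $p\ge k-E$ is charged with none.

The register $\st{len}$ starts at $1$. Restart rules increase it by one, and all other rules leave it unchanged. So its value $i$ in the first block of segment $p$ satisfies $i\ge p-E\ge j$. As no non-zero defect is charged to this segment, it starts in the initial state with $x=0$ and $\st{left}=i$, and then follows the deterministic machine. It therefore contains blocks for $x^{(0)},\dots,x^{(i)}$. The block for $x^{(j)}$ has length at least $m_j$, so $|w|\ge m_j$.\qed

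\subsection{Proof of Lemma~\ref{lem:lower}}

Fix $j\ge1$ and let $\theta=4^{-j}$. Let $H$ be a positive integer with $8H\le2^{m_j}$. We first show that, under every scheduler and for $1\le h\le H$,
\begin{equation}
\label{eq:reach}
 \Prob(\text{height $H$ is reached from height $h$})\le(h/H)^\theta .
\end{equation}

Give a round at height $h$ the potential $h^\theta$, and give terminated runs the potential $0$. Let $1\le h<H$ and $z=1/h$. By concavity, $(1+z)^\theta\le1+\theta z$. The coefficients $\binom{\theta}{2i}$ are negative for $i\ge1$, and $\theta\le1/4$, so
\[
 \frac{(1+z)^\theta+(1-z)^\theta}{2}\ \le\ 1-\frac{\theta(1-\theta)}{2}z^2\ \le\ 1-\frac{\theta z^2}{4}.
\]
Suppose that the scheduler plays $w$, and write $s=s(w)$ and $b=b(w)$. By~\eqref{eq:sb}, the expected potential after the round, divided by $h^\theta$, is at most
\[
 s(1+\theta z)+(1-s-b)\Big(1-\frac{\theta z^2}{4}\Big)
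 \ \le\ 1+\theta sz-\frac{\theta z^2}{8}-b .
\]
If $s\le z/8$, the right-hand side is at most $1$. Otherwise $2^{-|w|}\ge s>1/(8H)\ge2^{-m_j}$, so $|w|<m_j$. Lemma~\ref{lem:score}(2) then gives $b\ge4\theta s^2$. Since $4s^2+z^2/8\ge sz$, the right-hand side is again at most $1$. So the potential, stopped at height $H$, is a non-negative supermartingale. This proves~\eqref{eq:reach}.

Now let $\kappa>0$ be such that $m_j4^{-j}\ge\kappa$ for infinitely many $j$. Given $h\ge1$, choose such a $j\ge1$ with $(3+\log_2h)4^{-j}\le\kappa/2$, and let $H=2^{m_j-3}$. Then $H>h$. By~\eqref{eq:reach}, height $H$ is reached from $h$ with probability at most $2^{-\kappa/2}$ under every scheduler. Repeating the argument from $H$ shows that, for each $n$, some height is reached with probability at most $2^{-n\kappa/2}$. By~($*$), almost every non-terminating run reaches all heights above $h$. So non-termination has probability $0$.\qed

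\subsection{Proof of Lemma~\ref{lem:upper}}

Let $L=2^{R+7}$ and $N_0=R\ell_1$. For $N\ge N_0$, let $k(N)$ be the largest $k$ with $R\ell_k\le N$. For $h\ge0$, define
\[
 u(h)=L\sum_{N\ge N_0}4^{-k(N)}\frac{2^N}{h+2^N}.
\]
We show that $u(h)$ is small for large $h$, and that it bounds $\term(h)$.

\paragraph{The size of $u$.}
Let $Y_k=\sum_{i=1}^k\sum_{j=0}^iy_j$. From~\eqref{eq:ell} and $2i(i+1)\le4\cdot2^i$ we get $\ell_k\le12\beta2^k+Y_k$. Summing two geometric series gives
\[
 \sum_{k\ge1}4^{-k}Y_{k+1}\ \le\ 4\cdot(4/3)^2\,\kappa\ \le\ 8\kappa .
\]
Let $k_1\ge1$ and $N_1=24R\beta2^{k_1}$. The number of $N\ge N_1$ with $k(N)=k$ is at most $\max(0,R\ell_{k+1}-N_1)$. This is at most $RY_{k+1}$ if $k\le k_1$, and at most $24R\beta2^k+RY_{k+1}$ in general. Splitting the sum for $u(h)$ at $N_1$, we see that $u$ is finite and that, for $h\ge1$,
\[
 u(h)\ \le\ \frac{L\,2^{N_1}}{h}+24LR\beta\,2^{-k_1}+8LR\,\kappa .
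\]
Choose $k_1$ so that the second term is at most $\delta/2$. Then choose $\hat H$ so that the first term is at most $\delta/2$ for all $h\ge\hat H$. These choices are computable from $R$, $\beta$ and $\delta$. Since $8LR=K$, we get $u(h)\le\delta+K\kappa$ for $h\ge\hat H$.

\paragraph{The scheduler.}
Let $h\ge2^{N_0+1}$. Take $N$ with $2^{N+1}\le h<2^{N+2}$, and let $k=k(N)$ and $n=\lfloor(N+k)/R\rfloor$. Then $n\ge\ell_k$. At height $h$, the scheduler plays the word of length $n$ from Lemma~\ref{lem:score}(1). It has $s=2^{k-Rn}\in[2^{-N},2^{R-N})$. Therefore
\begin{equation}
\label{eq:sched}
 \frac2h\le s\le\frac{2^{R+2}}{h},\qquad b=4^{-k}s^2 .
\end{equation}
At smaller heights the scheduler plays arbitrarily.

\paragraph{Inductivity.}
Let $D_h=u(h)-u(h+1)$. The $N'$th term of $u$ contributes
\[
 L\,4^{-k(N')}\frac{2^{N'}}{(h+2^{N'})(h+2^{N'}+1)}
\]
to $D_h$. Replacing $h$ by $h-1$ multiplies this contribution by $1+2/(h+2^{N'}-1)$. Hence $0\le D_{h-1}-D_h\le2D_h/h$.

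Now let $h\ge2^{N_0+1}$, with $N$, $k$, $s$, $b$ as above. We have $h/4<2^N\le h/2$. The term with $N'=N$ alone, together with~\eqref{eq:sched}, gives
\[
 D_h\ \ge\ L\,4^{-k}\frac{h/4}{(3h/2)(2h)}\ =\ \frac{L\,4^{-k}}{12h}\ \ge\ 2\cdot4^{-k}s .
\]
Thus $b\le sD_h/2$. Also $D_h/h\le sD_h/2$ by~\eqref{eq:sched}. It follows that
\begin{align*}
 &b+s\,u(h+1)+(1-s-b)\,\frac{u(h+1)+u(h-1)}{2}\\
 &\qquad\le\ u(h)+b-sD_h+\frac{D_{h-1}-D_h}{2}\ \le\ u(h).
\end{align*}
For $0\le h<2^{N_0+1}$, the first term of $u$ gives $u(h)\ge L/12\ge1$, because $k(N_0)=1$. So $u$ is an inductive upper bound on the probability that the scheduler ever loses a round or visits a height below $2^{N_0+1}$. Every terminating run does one of the two. Hence $\term(h)\le u(h)$.\qed

\subsection{Proof of Theorem~\ref{thm:cert}}

\paragraph{Soundness.}
The \emph{$n$-step outcome} of a scheduler consists of the probabilities of emptying the stack in each state within $n$ steps, together with $\Exp[\min(T,n)]$. We show by induction on $n$ that every $n$-step outcome from a head $qZ$ is below a point of $\conv U_{qZ}$. For $n=0$, the outcome is zero.

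Assume the claim for $n$, and consider a scheduler started in $rYX$. Let $T_1$ be the time needed to remove $Y$, and $T_2$ the further time needed to remove $X$. The $n$-step outcome of the first phase is below some $u\in\conv U_{rY}$. After each history that removes $Y$ within $n$ steps and ends in state $t$, the $n$-step outcome of the second phase is below a point of $\conv U_{tX}$. Let $u_t$ be the conditional average of these points, or any point of $U_{tX}$ if there is no such history.

The event $T\le n$ implies $T_1\le n$ and $T_2\le n$. Moreover,
\[
 \min(T,n)\le\min(T_1,n)+[T_1\le n]\cdot\min(T_2,n).
\]
So the $n$-step outcome from $rYX$ is below $u\triangleright(u_t)_t$. Since $\triangleright$ is affine in each of its arguments separately, this point lies in $\conv U_{rYX}$.

By conditioning on the first transition, every $(n+1)$-step outcome from $qZ$ is below a point of $\conv F(U)_{qZ}$. It is hence below a point of $\conv U_{qZ}$. This completes the induction. As $\conv U_{qZ}$ is compact, the claim passes to the limit $n\to\infty$.

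In particular, $\Delta$ is PAST and $p^{\max}_{qZ}(A)\le U_{qZ}(A)$. All schedulers terminate almost surely, so $p^{\min}_{qZ}(A)=1-p^{\max}_{qZ}(Q\setminus A)$. This gives the lower bound.

\paragraph{Completeness.}
Let $C=C_\Delta\ge1$ and $\eta=\eps/(4C^2)$. Then $|Q|/M\le\eta/2$. Call a vector \emph{good} for $qZ$ if it is below
\[
 \big(d+e,\ (1+\eps)\tau\big)
\]
for some outcome $(d,\tau)$ from $qZ$ and some vector $e\ge0$ with $|e|\le\eta\tau$. The zero vector is good. We show that the iteration adds only good vectors. Since $F$ is built from monotone operations, it suffices to consider arguments of the displayed form.

Take such a vector for $rY$, with data $d,e,\tau$, and one for each $tX$, with data $d_t,e_t,\tau_t$. Running the corresponding schedulers one after the other gives the outcome $(\bar d,\bar\tau)=(d,\tau)\triangleright(d_t,\tau_t)_t$ from $rYX$. The composition of the perturbed vectors has first component $\bar d+\bar e$, where $\bar e\ge0$ and
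\[
 |\bar e|=|e|+\sum_td(t)|e_t|+\sum_te(t)|e_t|
 \ \le\ \eta\bar\tau+\eta^2C^2\ \le\ \eta\bar\tau+\frac\eta2 .
\]
Its second component is
\[
 (1+\eps)\Big(\bar\tau+\sum_te(t)\tau_t\Big)\ \le\ (1+\eps)\bar\tau+2\eta C^2\ =\ (1+\eps)\bar\tau+\frac\eps2 .
\]
The same two bounds hold trivially for stacks of height $0$ and $1$.

Now average over a distribution $\pi\in P(qZ)$ and add $(0,1)$. The unperturbed vectors yield an outcome $(d^*,\tau^*)$ from $qZ$, where $\tau^*-1$ is the average of the values $\bar\tau$. The perturbed vectors yield a pair $(d^*+e^*,\tau')$ with $e^*\ge0$ and
\[
 |e^*|\le\eta\tau^*-\frac\eta2,\qquad \tau'\le(1+\eps)\tau^*-\frac\eps2 .
\]
Rounding up adds at most $|Q|/M\le\eta/2$ to $|e^*|$, and at most $1/M\le\eps/2$ to $\tau'$. So the rounded vector is good.

Good vectors lie in $[0,2]^Q\times[0,2C]$. This box contains only finitely many points whose entries are multiples of $1/M$, so the iteration stops. For its result $U$, goodness gives
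\[
 U_{qZ}(A)\ \le\ p^{\max}_{qZ}(A)+\eta C\ \le\ p^{\max}_{qZ}(A)+\eps .
\]
Applying this to $Q\setminus A$ gives the claim for $p^{\min}_{qZ}(A)$.\qed

\subsection{Proof of Proposition~\ref{prop:past}}

Membership in $\Sigma^0_1$ follows from Theorem~\ref{thm:cert}. For hardness we use the infinite Post correspondence problem, which is $\Pi^0_1$-complete~\cite{Finkel}. Given non-erasing morphisms $g_1,g_2\colon\Sigma^*\to\{1,2\}^*$, it asks whether $g_1(\omega)=g_2(\omega)$ for some infinite word $\omega$.

Fix a large integer $D$. For a finite or infinite word $w$, let $x_i(w)$ be the number with base-$D$ expansion $0.g_i(w)$, and let $\xi=x_1-x_2$. An infinite word $\omega$ is a solution iff $\xi(\omega)=0$. Let $\psi$ vanish on the empty word, and put
\[
 \psi(wa)=\xi(wa)^2-\xi(w)^2=\big(\xi(wa)-\xi(w)\big)\big(\xi(wa)+\xi(w)\big).
\]
We have $x_i(wa)-x_i(w)=D^{-|g_i(w)|}x_i(a)$. So the first factor is computed by an automaton with signed weights whose transition weights are $O(1/D)$. The second factor is computed by one whose weights are $O(1)$. The numbers of states and the initial and final weights are $O(1)$, independently of $D$. Take the product automaton and track the sign in the state. This gives $\psi=\psi^+-\psi^-$, where the reversals of $\psi^+$ and $\psi^-$ have non-negative automata in normal form with $O(1)$ states and transition weights $O(1/D)$.

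We build a reader as in Section~\ref{sec:walk}, from $\psi^-$ with final state $\st{win}$ and from $\psi^+$ with final state $\st{lose}$. This time all transition weights are multiplied by $2$, which is possible for large $D$. We change the pushdown MDP in two places.
\begin{itemize}
\item In state $\st{write}$, the scheduler must pick a letter, which is pushed. A fair coin then decides whether to stay in $\st{write}$ or to move to $\st{init}$.
\item With $Z$ on top, $\st{lose}$ pops just this $Z$ and moves to $\st{write}$.
\end{itemize}
In each round the scheduler now follows an infinite word $\omega$, and its prefix $\omega_{\le n}$ is read with probability $2^{-n}$. The expected change of the height in this round is
\[
 \sum_{n\ge1}\big(\psi^-(\omega_{\le n})-\psi^+(\omega_{\le n})\big)=-\xi(\omega)^2 .
\]

If a solution exists, the scheduler can play it in every round. The height is then a martingale with bounded increments. By optional stopping, it needs infinite expected time to get from $1$ to $0$. So the system is not PAST.

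If there is no solution, then $\xi^2\ge\kappa$ on $\Sigma^\omega$ for some $\kappa>0$, by continuity and compactness. From height $h$, every scheduler then plays at most $h/\kappa$ rounds in expectation. The expected duration of a round is bounded, whatever the history. From any head, the run reaches the empty stack or a round at height at most $2$ in bounded expected time. So the system is PAST.

Finally, a computable bound on the size of certificates would make PAST decidable by exhaustive search.\qed

\end{document}
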